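\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{mainlem}[mainthm]{Lemma}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathbb M}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Hc}{\mathcal H}
\newcommand{\one}{\mathds 1}
\newcommand{\fl}{\mathds 1_{\R^d\setminus\Ic}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\ab}{\bar{\boldsymbol a}}
\newcommand{\bb}{\bar{\boldsymbol b}}
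\newcommand{\Bb}{\bar{\boldsymbol B}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sym}{{\operatorname{sym}}}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\osc}{\partial^{\operatorname{osc}}}
\newcommand{\Hd}{\textup{(H$_\delta$)}}
\newcommand{\Mix}{\textup{(Mix$^+$)}}
\newcommand{\step}[2]{\medskip\noindent\textit{Step} #1. #2\par\nobreak\noindent\ignorespaces}

\title[Rigid particles as a coercive coefficient]{Rigid particles as a coercive
coefficient:\\ a short proof of quantitative homogenization\\ for random suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the optimal homogenization error estimate of Duerinckx
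and Gloria for a steady Stokes fluid carrying random rigid particles, including
the corrector bounds on which it rests. The suspension is rewritten exactly as a
Stokes system without particles, whose coefficient is the identity plus a
skew-adjoint operator of finite range. The corrector bounds then come from a
Neumann series, and the error estimate from the ordinary two-scale expansion.
Large-scale regularity is derived afterwards as a complement.

\bigskip\noindent
{\sc MSC-class:} 35R60; 76M50; 35B27; 76D07.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a viscous incompressible fluid in a bounded domain $U\subset\R^d$,
$d\ge2$, and a stationary random union $\Ic=\bigcup_nI_n$ of separated particles
with barycenters $x_n$. For $0<\e\le1$, let $\Ic_\e(U)$ be the union of the
particles $\e I_n$ that lie well inside $U$. Under a force $f$, the velocity
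$u_\e\in H^1_0(U)^d$ and the pressure $P_\e$ obey
\begin{equation}\label{eq:stokes}
\left\{\begin{array}{ll}
-\triangle u_\e+\nabla P_\e=f,\quad\Div u_\e=0,&\text{in }U\setminus\Ic_\e(U),\\
\D(u_\e)=0,&\text{in }\Ic_\e(U),\\
\int_{\e\partial I_n}\varrho\cdot\sigma(u_\e,P_\e)\nu=0,
&\text{for $\e I_n\subset\Ic_\e(U)$ and rigid motions $\varrho$}.
\end{array}\right.
\end{equation}
Here $\D(u)$ is the symmetric gradient, $\sigma(u,P)=2\D(u)-P\Id$, and $\nu$ is
the normal pointing out of the particles. The last line says that no particle is
subject to a force or a torque.

Duerinckx and Gloria~\cite{DG21} identified the limit as $\e\downarrow0$. It is
the solution $\bar u\in H^1_0(U)^d$ of
\begin{equation}\label{eq:hom}
-\Div(2\Bb\D(\bar u))+\nabla\bar P=(1-\lambda)f,\qquad\Div\bar u=0,\qquad\text{in }U,
\end{equation}
with $\lambda=\E[\one_\Ic]$ and an effective viscosity $\Bb$. In~\cite{DG22} they
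obtained the optimal rate for the two-scale expansion of velocity and pressure.
Our purpose is a simpler proof of that result, Theorem~\ref{th:main} below, under
the same hypotheses. The proof is complete at the end of Section~\ref{sec:hom}
and uses no result of~\cite{DG22}.

\medskip
Let us place the argument among earlier ones. The use of variance inequalities in
homogenization goes back to Naddaf and Spencer~\cite{NS} and to Gloria and
Otto~\cite{GO}. The proof in~\cite{DG22}, which is the closest work, adapts to
suspensions the schemes of Josien and Otto~\cite{JO} and of Gloria, Neukamm and
Otto~\cite{GNO}, and has to accommodate the rigidity constraint at each stage. It
derives an annealed Meyers estimate from pressure bounds in perforated balls,
Caccioppoli's inequality, and the lemmas of Gehring and Shen. It extends the
stress into the particles as in~\cite{D22}, computes the sensitivity of five
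different fields, and modifies the two-scale expansion around each particle.
Stress extension and modification of the expansion are also the tools of the
recent work~\cite{LD} on periodic rigid inclusions; see~\cite{FJ} for periodic
media of high contrast. We replace these steps by two observations.
\begin{enumerate}[(I)]
\item \emph{The constraint can be put into the coefficient.} Let
$\nabla v\mapsto(1-S)\nabla v$ be the operation that makes a divergence-free field
rigid in each particle by changing it nearby. Solutions of~\eqref{eq:stokes}
solve a Stokes system in the whole domain with coefficient
\[\ba=1+S-S^*.\]
This operator is bounded and of finite range, and $\int G:\ba G=\int|G|^2$ for
\emph{every} $G$. Test functions and two-scale expansions no longer have to be rigid.

\smallskip
\item \emph{Buckling is a resolvent identity.} The corrector equation becomes
$F=E+\Gamma\bc F$, with a projection $\Gamma$ and a strict contraction $\bc$.
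Cutting $\Gamma$ at range $R$ gives
\[F=(1-\Gamma_R\bc)^{-1}\big(E+(\Gamma-\Gamma_R)\bc F\big).\]
On moments, the inverse costs a factor $R^{d/p}$ for some $p>2$, while the far
field gains the central limit factor $R^{-d/2}$. This closes the estimate, and
the pressure does not enter it.
\end{enumerate}

Several ingredients are borrowed. Local corrections like $1-S$ are classical,
see~\cite{Ta}, \cite[Chapter~3]{JKO} and~\cite{DG21,LD}. The fixed-point equation
is the Lippmann--Schwinger equation of the theory of composites~\cite{Mi}.
Combining it with interpolation is the idea of Meyers~\cite{Me}, used for random
media in~\cite{CS,JO}. A different convergent iteration for separated particles is
the relaxed method of reflections~\cite{Ho}. The principle of buckling, and the
duality in probability in Section~\ref{sec:clt}, are taken from~\cite{JO,DG22}.
To our knowledge, the coefficient in~(I) and the way of buckling in~(II) are new.

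Section~\ref{sec:reg} is a complement. It shows that the same reformulation gives
large-scale regularity, in the tradition of~\cite{AL,AS}, by the method
of~\cite{GNO,DO}.

\subsection*{Notation}
\begin{enumerate}[\quad$\bullet$]
\item We use $(\nabla u)_{ij}=\partial_ju_i$, $G:G'=G_{ij}G'_{ij}$ and
$\partial_Eu=E:\nabla u$. The divergence acts on the last index. The spaces of
trace-free and of symmetric trace-free matrices are $\M_0$ and $\M_0^\sym$.
A repeated index $E$ is summed over an orthonormal basis of $\M_0$ in the
two-scale expansions.
\item Balls are written $B_r(x)$, with $B_r=B_r(0)$ and $B=B_1$. We set
$\langle r\rangle=(1+r^2)^{1/2}$.
\item Constants in $\lesssim,\simeq,\gg$ depend on $d,\delta,\pi,U$ and on the
parameters shown as subscripts.
\item We set $[G]_2(x)=(\fint_{B_1(x)}|G|^2)^{1/2}$. For $q\ge2$ and
$A\subset\R^d$, Minkowski's inequality gives
\begin{equation}\label{eq:mink}
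\|G\|_{L^q(\Omega;L^2(A))}^2\le\int_{A+B}\|[G]_2(x)\|_{L^q(\Omega)}^2\,dx.
\end{equation}
\end{enumerate}

\section{Main results}

\subsection{Assumptions}
The hypotheses are those of~\cite{DG22}. Each particle $I_n\subset B_1(x_n)$ is
open and connected. It encloses no cavity; this is implicit in~\cite{DG22}, since
otherwise the pressure would not be unique. Given $\delta\in(0,1]$, the
\emph{cell} of $I_n$ is $K_n:=\operatorname{conv}(I_n)+\delta B$. It is convex and
has diameter at most $4$.

\medskip\noindent
\textbf{Assumption \Hd.} \emph{The set $\Ic$ is stationary and ergodic, the
particles satisfy interior and exterior ball conditions of radius $\delta$, and
the cells are pairwise disjoint.}

\medskip\noindent
We take for $\Omega$ the set of configurations with these geometric properties.
Let $\osc_AY$ be the essential oscillation of $Y(\Ic')$ over the $\Ic'\in\Omega$
that agree with $\Ic$ outside $A$.

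\medskip\noindent
\textbf{Assumption \Mix.} \emph{For some non-increasing weight $\pi$ decaying
faster than every power, all random variables $Y=Y(\Ic)$ satisfy}
\[\Var[Y]\le\E\int_0^\infty\int_{\R^d}\big(\osc_{B_\ell(x)}Y\big)^2\,dx\,
\langle\ell\rangle^{-d}\pi(\ell)\,d\ell.\]

\subsection{Corrector estimates}
The following qualitative statement defines the correctors.

\begin{mainlem}[Correctors; {\cite[Proposition~2.1]{DG21}}]\label{lem:cor}
Assume \Hd{} and let $E\in\M_0$. There is a unique random pair
$(\psi_E,\Sigma_E)$ such that $(\psi_E+Ex,\Sigma_E)$ solves the
equations~\eqref{eq:stokes} in $\R^d$, with particles $\Ic$ and $f=0$, such that
$\nabla\psi_E$ and $\Sigma_E\fl$ are stationary and centered with finite second
moments, and such that $\fint_B\psi_E=0$.
\end{mainlem}

The pair is linear in $E$ and vanishes for skew-symmetric $E$. The effective
tensor $\Bb$ on $\M_0^\sym$ and the matrix $\bb\in\M_0^\sym$ are defined by
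\begin{align*}
E':\Bb E&=\E\big[(\D(\psi_{E'})+E'):(\D(\psi_E)+E)\big],\\
\bb:E&=\frac1d\,\E\bigg[\sum_n\frac{\one_{I_n}}{|I_n|}\int_{\partial I_n}
(x-x_n)\cdot\sigma(\psi_E+Ex,\Sigma_E)\nu\bigg].
\end{align*}
Let $\mu_d\equiv1$ for $d>2$, and let $\mu_2(r)=\log(2+r)^{1/2}$.

\begin{mainthm}[Corrector estimates]\label{th:cor}
Assume \Hd{} and \Mix. For $E\in\M_0$ and $q<\infty$,
\[\|[(\nabla\psi_E,\Sigma_E\fl)]_2\|_{L^q(\Omega)}\lesssim_q|E|,\qquad
\|[\psi_E]_2(x)\|_{L^q(\Omega)}\lesssim_q|E|\,\mu_d(|x|).\]
If $d>2$, a unique choice of the additive constant makes $\psi_E$ stationary and centered.
\end{mainthm}

\subsection{Quantitative homogenization result}
Let $\Ic_\e(U)$ be the union of the $\e I_n$ with $\e K_n\subset U$. We normalize
the pressures by $\int_{U\setminus\Ic_\e(U)}P_\e=\int_U\bar P=0$.

\begin{mainthm}[Quantitative homogenization]\label{th:main}
Assume \Hd{} and \Mix. Let $U$ be a smooth bounded domain and let
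$f\in W^{1,\infty}(U)^d$. For $0<\e\le1$ and $q<\infty$, the solutions
of~\eqref{eq:stokes} and~\eqref{eq:hom} satisfy
\begin{multline*}
\big\|u_\e-\bar u-\e\psi_E(\tfrac\cdot\e)\partial_E\bar u\big\|_{L^q(\Omega;H^1(U))}\\
+\big\|P_\e-\bar P-\bb:\D(\bar u)-(\Sigma_E\fl)(\tfrac\cdot\e)\partial_E\bar u
\big\|_{L^q(\Omega;L^2(U\setminus\Ic_\e(U)))}\\
\lesssim_q\ \e\mu_d(\tfrac1\e)\|f\|_{W^{1,\infty}(U)}
+\big(\e\mu_d(\tfrac1\e)\big)^{\frac12}\|\nabla\bar u\|_{L^\infty(\partial U)}.
\end{multline*}
In particular, the error is always
$\lesssim_q(\e\mu_d(\frac1\e))^{1/2}\|f\|_{W^{1,\infty}(U)}$, and it is
$\lesssim_q\e\mu_d(\frac1\e)\|f\|_{W^{1,\infty}(U)}$ if $\bar u$ has compact
support in $U$.
\end{mainthm}

This contains both assertions of~\cite[Theorem~6]{DG22}, which are stated for
$f\in W^{1+\alpha,\infty}(U)^d$.

\subsection{Large-scale regularity}
Call $v$ \emph{admissible} if $\Div v=0$ and if $\D(v)=0$ in $\Ic$. An admissible
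$u\in H^1(O)^d$ is a \emph{solution with forcing $g$} in a ball $O$ if
\[\int_O\nabla u:\nabla v=-\int_{O\setminus\Ic}g:\nabla v
\qquad\text{for all admissible }v\in H^1_0(O)^d.\]
It is \emph{free} if $g=0$. For $g\in L^2(\R^d)^{d\times d}$, let $u_g$ be the
corresponding solution in $\dot H^1(\R^d)^d$. Set
$\Exc(r)=\inf_{E\in\M_0}\fint_{B_r}|\nabla u-\nabla\psi_E-E|^2$.

\begin{mainthm}[Large-scale regularity]\label{th:reg}
Assume \Hd{} and fix $\alpha\in(0,1)$, on which constants may depend. There is a
stationary, almost surely finite field $r_*\ge1$ with the following properties.
\begin{enumerate}[(i)]
\item If $u$ is a solution with forcing $g$ in $B_R$ and $r_*(0)\le r\le R$, then
\[\Exc(r)\lesssim(\tfrac rR)^{2\alpha}\big(\Exc(R)+\omega^2\big),\qquad
\fint_{B_r}|\nabla u|^2\lesssim\fint_{B_R}|\nabla u|^2+\omega^2,\]
where $\omega^2=\sup_{r_*(0)\le s\le R}(\frac Rs)^{2\alpha}\inf_G\fint_{B_s}|g-G|^2$
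and $G$ runs over symmetric matrices.
\item With $[h]_*(x)=(\fint_{B_{r_*(x)}(x)}|h|^2)^{1/2}$, we have
$\|[\nabla u_g]_*\|_{L^p(\R^d)}\lesssim_p\|[g]_*\|_{L^p(\R^d)}$ for $1<p<\infty$.
\item Under \Mix, all moments of $r_*(0)$ are finite. Moreover, for bounded random
$g$ with compact support, $1<p,q<\infty$ and $\eta>0$,
\[\|[\nabla u_g]_2\|_{L^p(\R^d;L^q(\Omega))}\lesssim_{p,q,\eta}
\|[g]_2\|_{L^p(\R^d;L^{q+\eta}(\Omega))}.\]
For $p,q$ close enough to $2$, this holds with $\eta=0$ and without \Mix.
\end{enumerate}
\end{mainthm}

\begin{rem}
These are the estimates of~\cite[Theorems~3--5]{DG22}, except that in~(i) we
subtract only symmetric constants from $g$. So (i) is weaker than the statement
there when $g$ is not symmetric. For the excess bound the restriction is
necessary. Let $g$ equal a skew-symmetric $\Theta\ne0$ in $B_R$ and be cut off in
$B_{2R}$, so that $\Exc(R)\lesssim|\Theta|^2$ for $u=u_g$. Take an admissible
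$v\in H^1_0(K_n)^d$ equal to $\Theta(x-x_n)$ in $I_n$. Once $K_n\subset B_R$, we
have $\int(\nabla u_g-\nabla\psi_E-E):\nabla v=|I_n||\Theta|^2$ for every $E$.
Hence the excess on a fixed ball containing $K_n$ does not tend to $0$ as
$R\uparrow\infty$.
\end{rem}

\section{Reformulation and perturbative regularity}

In this section we construct $\ba$ and prove the contraction estimate that drives
the corrector bounds. Only the geometric part of \Hd{} is used.

\subsection{The coercive coefficient}
On a bounded Lipschitz domain $O$ we use Sobolev extension, Korn's inequality
$\inf_{\varrho\text{ rigid}}\|v-\varrho\|_{H^1(O)}\lesssim_O\|\!\D(v)\|_{L^2(O)}$,
and Bogovskii's theorem: every $h\in L^2(O)$ of zero mean equals $\Div v$ for some
$v\in H^1_0(O)^d$ with $\|\nabla v\|_{L^2}\lesssim_O\|h\|_{L^2}$;
see~\cite{Ga,ADM}. The last constant is invariant under dilations of $O$. The sets
$I_n$, $K_n$ and $K_n\setminus\overline{I_n}$ are connected, have diameter at most
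$4$, and satisfy two-sided ball conditions of radius $\delta/2$. For them, all
these constants depend only on $d,\delta$.

\begin{lem}\label{lem:W}
There are linear maps $W_n$ from $L^2(K_n)^{d\times d}$ to divergence-free fields
in $H^1_0(K_n)^d$, with $\|W_nG\|_{H^1}\lesssim\|G\|_{L^2(I_n)}$, such that:
\begin{enumerate}[(i)]
\item if $\Div v=0$ in $I_n$, then $v-W_n\nabla v$ is rigid in $I_n$;
\item if $G$ is pointwise orthogonal to $\M_0^\sym$ in $I_n$, then $W_nG=0$.
\end{enumerate}
The map $W_n$ is determined by $I_n$, in a translation-covariant way.
\end{lem}

\begin{proof}
By Korn's inequality, the symmetric gradients of divergence-free fields of
$H^1(I_n)^d$ form a closed subspace of $L^2(I_n)^{d\times d}$. Let $\D(z)$ be the
orthogonal projection of $G|_{I_n}$ onto it, with
$\|z\|_{H^1(I_n)}\lesssim\|G\|_{L^2(I_n)}$. Extend $z$ to $H^1_0(K_n)^d$. The
divergence of the extension vanishes in $I_n$, so it has zero mean in
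$K_n\setminus\overline{I_n}$, where Bogovskii's theorem removes it. Thus there is
a divergence-free $w\in H^1_0(K_n)^d$ with $\D(w)=\D(z)$ in $I_n$ and
$\|\nabla w\|_{L^2}\lesssim\|G\|_{L^2(I_n)}$. Define $W_nG$ as the field of least
Dirichlet energy under these constraints. It is linear in $G$. In case~(i) we have
$\D(z)=\D(v)$, and in case~(ii) we have $\D(z)=0$.
\end{proof}

Let $O$ be a bounded Lipschitz domain or $\R^d$. Set
\[\Ic_O=\bigcup_{K_n\subset O}I_n,\qquad W_O=\sum_{K_n\subset O}W_n,\qquad
S_O=\nabla W_O,\qquad \ba_O=1+S_O-S_O^*,\]
and omit the subscript when $O=\R^d$. The operator $\ba_O$ acts separately on each
cell and is the identity outside the cells. On $L^2(O)^{d\times d}$,
\begin{equation}\label{eq:coerc}
\|\ba_O\|\lesssim1,\qquad\int_OG:\ba_OG=\int_O|G|^2.
\end{equation}
For a Lipschitz function $\varphi$, the commutator $[\ba,\varphi]$ vanishes
outside the cells and equals $[\ba,\varphi-\varphi(x_n)]$ on $K_n$. Hence
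\begin{equation}\label{eq:comm}
\|[\ba,\varphi]G\|_{L^2(K_n)}\lesssim\|\nabla\varphi\|_{L^\infty(K_n)}\|G\|_{L^2(K_n)}.
\end{equation}

\begin{lem}[Reformulation]\label{lem:reform}
Let $(u,P)$, locally in $H^1\times L^2$, solve the equations~\eqref{eq:stokes} in
$O$ with particles $\Ic_O$ and force $f$. Then $P$ has a unique extension
$\tilde P$ into $\Ic_O$ such that
\begin{equation}\label{eq:reform}
\int_O(\ba_O\nabla u-\tilde P\Id):\nabla v=\int_{O\setminus\Ic_O}f\cdot(v-W_O\nabla v)
\end{equation}
for all $v\in H^1_0(O)^d$ with bounded support. Moreover,
$\|\tilde P\|_{L^2(I_n)}\lesssim\|(\nabla u,P\fl,f)\|_{L^2(K_n)}$.
\end{lem}

\begin{proof}
As $\Div u=0$, we have $\int2\D(u):\nabla v=\int\nabla u:\nabla v$. The weak form
of~\eqref{eq:stokes} is therefore
\[\int_O\nabla u:\nabla v'-\int_{O\setminus\Ic_O}P\Div v'=\int_{O\setminus\Ic_O}f\cdot v'\]
for test fields $v'$ that are rigid in each particle. Let $\mathcal L(v)$ be the
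left side minus the right side for $v'=v-W_O\nabla v$. Since $S_O\nabla u=0$ by
Lemma~\ref{lem:W}(ii),
\[\int_O\nabla u:\nabla v'=\int_O\ba_O\nabla u:\nabla v,\qquad\Div v'=\Div v.\]
So~\eqref{eq:reform} amounts to $\mathcal L(v)=\int_{\Ic_O}\tilde P\Div v$. By
Lemma~\ref{lem:W}(i), $\mathcal L(v)=0$ whenever $\Div v=0$ in $\Ic_O$. Hence
$\mathcal L(v)$ is a linear function of $(\Div v)|_{\Ic_O}$. By Bogovskii's
theorem, every $h\in L^2(I_n)$ is $(\Div v)|_{I_n}$ for some $v\in H^1_0(K_n)^d$
with $\|\nabla v\|_{L^2}\lesssim\|h\|_{L^2}$. The Riesz representation theorem now
gives $\tilde P$ on each $I_n$, with its uniqueness and its bound.
\end{proof}

\subsection{The contraction estimate}
Choose $L\simeq1$ with $\|S-S^*\|\le L$ for all configurations, and set
\[t=(1+L^2)^{-1},\qquad\bc=1-t\ba.\]
Since $S-S^*$ is skew-adjoint, $\|\bc\|^2\le(1-t)^2+t^2L^2=1-t<1$ on $L^2(\R^d)$.

Let $N=\nabla^2\triangle^{-1}$ be the matrix of Fourier multipliers
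$\xi\otimes\xi/|\xi|^2$, with value $0$ at $\xi=0$. Then
\[\Gamma G:=(\Id-N)GN\]
is the orthogonal projection onto gradients of divergence-free fields. Fix a
radial probability density $\chi\in C^\infty_c(B)$ with $0\le\hat\chi\le1$, for
instance a convolution square. For $R\ge1$ define the multipliers
\[N_R=(1-\hat\chi(R\xi))N,\qquad\Gamma_R=(1-\hat\chi(R\xi))^2\,\Gamma,\]
and let $N_\infty=N$, $\Gamma_\infty=\Gamma$. Each $\Gamma_R$ is self-adjoint with
norm at most $1$ on $L^2(\R^d)$.

We say that an operator on $L^2(\R^d)$ has \emph{range $r$} if its output on any
open set $A$ depends only on its input on $A+B_r$. It then extends to $L^2_\loc$.
By the mean value property, convolution with $R^{-d}\chi(\cdot/R)$ does not change
the fundamental solution of $\triangle$ outside $B_R$. Hence $N_R$ has range $R$,
and $\Gamma_R$ has range $2R$. For $1\le R\le T<\infty$, the symbols of $N_T-N_R$
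and $\Gamma_T-\Gamma_R$ vanish at $0$ and are
$O(\hat\chi(R\xi)+\hat\chi(T\xi))$. Their convolution kernels $k$ therefore satisfy
\begin{equation}\label{eq:kernel}
k\in C^\infty_c(\R^d),\qquad\int k=0,\qquad\|k\|_{L^2}\lesssim R^{-d/2}.
\end{equation}
For random fields we use the norms
\[\|G\|_{p,q}=\Big(\sum_{z\in\Z^d}\|G\|^p_{L^q(\Omega;L^2(z+[0,1)^d))}\Big)^{1/p}
\simeq\|[G]_2\|_{L^p(\R^d;L^q(\Omega))}.\]

\begin{prop}[Contraction]\label{prop:contr}
For $1<p,q<\infty$, the operators $N_R$ and $\Gamma_R$ are bounded for
$\|\cdot\|_{p,q}$, uniformly in $1\le R\le\infty$. There are
$\kappa,\theta\in(0,1)$, depending only on $d,\delta$, such that $\Gamma_R\bc$ and
$\Gamma_R\bc^*$ have norm at most $\theta$ when $|p-2|,|q-2|\le\kappa$. This holds
for any probability measure on $\Omega$.
\end{prop}

\begin{proof}
Riesz transforms are bounded on $L^p(\R^d;\mathcal X)$ for $1<p<\infty$ and any
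UMD space $\mathcal X$, such as $\mathcal X=L^q(\Omega;L^2(B))$; see
\cite[Chapters~4--5]{HNVW}. Applying this to $x\mapsto G(x+\cdot)|_B$ bounds $N$,
and thus $N_R$ and $\Gamma_R$. The operators $\bc,\bc^*$ are bounded for all $p,q$
as well, being $L^2$-contractions of range $4$. For $p=q=2$, the two products have
norm at most $\sqrt{1-t}<1$. We conclude by the Riesz--Thorin theorem for mixed
norms~\cite{BP}, interpolating between $(\frac1p,\frac1q)=(\frac12,\frac12)$ and
the boundary of $[\frac14,\frac34]^2$.
\end{proof}

Take a Dirac measure and $p=2+\kappa$, and note that $(\Gamma_R\bc)^j$ has range
$6jR$. Truncating $G$ accordingly, we get for every configuration, every
$G\in L^2_\loc$, $j\ge0$ and $R<\infty$,
\begin{equation}\label{eq:local}
[(\Gamma_R\bc)^jG]_2(x)\lesssim\theta^j\,\|[G]_2\|_{L^p(B_{6(j+1)R}(x))}.
\end{equation}
In particular, the Neumann series inverts $1-\Gamma_R\bc$ on the fields with
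$\sup[G]_2<\infty$. If such a field is stationary and $q\ge p$, then Minkowski's
inequality and summation over $j$ give
\begin{equation}\label{eq:resolvent}
\|[(1-\Gamma_R\bc)^{-1}G]_2\|_{L^q(\Omega)}\lesssim R^{d/p}\,\|[G]_2\|_{L^q(\Omega)},
\qquad p=2+\kappa.
\end{equation}

\section{Corrector estimates}\label{sec:cor}

We now prove Theorem~\ref{th:cor}, together with the bounds on two further
potentials needed in Section~\ref{sec:hom}.

Let $\mathbb L^2$ be the Hilbert space of stationary fields with finite second
moment. Bounded Fourier multipliers act on it through the spectral theorem for the
translation group. By ergodicity, the frequency $0$ carries only the constants.
A translation-covariant operator of finite range also acts on $\mathbb L^2$, with
no larger norm than on $L^2(\R^d)$, as one sees by averaging over large balls. The
two definitions agree for $N_R$ and $\Gamma_R$. By dominated convergence,
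$N_R\to N$ and $\Gamma_R\to\Gamma$ strongly on $\mathbb L^2$.

For a centered scalar $G\in\mathbb L^2$, let $V[G]$ be the vector field with
$\nabla V[G]=NG$ and $\fint_BV[G]=0$. It satisfies $\Div V[G]=G$. Define
\begin{gather*}
F_E=\nabla\psi_E+E,\qquad\ab E=\E[\ba F_E],\qquad\Pi_E=N:\ba F_E,\qquad
J_E=\ba F_E-\ab E-\Pi_E\Id,\\
\zeta_{E;ijk}=V_k[J_{E;ij}]-V_j[J_{E;ik}],\qquad\phi=V[\one_\Ic-\lambda].
\end{gather*}
Note that $\zeta_E$ is skew-symmetric in $j,k$. Dropping the index $E$ means that
we collect the fields over a basis of $\M_0$.

\begin{lem}[Corrector identities]\label{lem:alg}
Under \Hd, for $E\in\M_0$:
\begin{enumerate}[(i)]
\item $F_E=E+\Gamma\bc F_E$;
\item $\Div J_E=0$, $\Div\zeta_E=J_E$, and $\Pi_E=\Sigma_E+\bb:E$ outside $\Ic$;
\item $\ab E=2\Bb E^\sym-E^\top$, $E:\ab E\ge|E|^2$, and $|\ab|+|\bb|\lesssim1$.
\end{enumerate}
In particular, $\Div(\ab\nabla v)=\Div(2\Bb\D(v))$ whenever $\Div v=0$.
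\end{lem}

A centered field $G\in\mathbb L^2$ is said to have \emph{CLT scaling} if, for all
$q<\infty$ and all compactly supported $g\in L^2(\R^d)$,
\begin{equation}\label{eq:clt}
\|[G]_2\|_{L^q(\Omega)}\lesssim_q1,\qquad
\Big\|\int gG\Big\|_{L^q(\Omega)}\lesssim_q\|g\|_{L^2}.
\end{equation}

\begin{thm}[Extended corrector estimates]\label{th:ext}
Under \Hd{} and \Mix, the fields $\nabla\psi$, $\Pi$, $J$, $\Sigma\fl$ and
$\one_\Ic-\lambda$ have CLT scaling, and
$\|[(\psi,\zeta,\phi)]_2(x)\|_{L^q(\Omega)}\lesssim_q\mu_d(|x|)$ for all $q<\infty$.
\end{thm}

\subsection{Proof of Lemma~\ref{lem:alg}}
Lemma~\ref{lem:reform} extends $\Sigma_E$ to $\tilde\Sigma_E\in\mathbb L^2$ with
$\Div(\ba F_E)=\nabla\tilde\Sigma_E$. In terms of multipliers, this reads
$(\ba F_E)N=\tilde\Sigma_EN$. Therefore
\[\Gamma\ba F_E=0,\qquad\Pi_E=\tilde\Sigma_E-\E[\tilde\Sigma_E],\qquad
\Div J_E=0,\qquad\Div\zeta_E=J_E-J_EN=J_E.\]
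Since $\Gamma F_E=\nabla\psi_E$, we obtain~(i). As $\|\Gamma\bc\|\le\sqrt{1-t}$ on
$\mathbb L^2$, it follows that $\|(F_E,\Pi_E)\|_{\mathbb L^2}\lesssim|E|$.

To compute $\E[\tilde\Sigma_E]$, test~\eqref{eq:reform} with
$v\in C_c^\infty(K_n)^d$ equal to $x-x_n$ in $I_n$. By Lemma~\ref{lem:W}(ii),
$SF_E=S\nabla v=0$. Thus
\[d\int_{I_n}\tilde\Sigma_E=\int_{K_n\setminus I_n}\sigma(\psi_E+Ex,\Sigma_E):\nabla v
=-\int_{\partial I_n}(x-x_n)\cdot\sigma(\psi_E+Ex,\Sigma_E)\nu.\]
We average over the particles in a large ball and use $\E[\Sigma_E\fl]=0$. This
gives $\E[\tilde\Sigma_E]=-\bb:E$ and completes~(ii). It also gives
$(1-\lambda)\bb:E=\E[\Pi_E\fl]$. Since $|K_n\setminus I_n|\gtrsim|I_n|$, we have
$1-\lambda\gtrsim1$, so $|\bb|\lesssim1$.

Finally let $E'\in\M_0$. Using $\Gamma\ba F_E=0$, and then $SF_E=SF_{E'}=0$ on each cell,
\[E':\ab E=\E[F_{E'}:\ba F_E]=\E[F_{E'}:F_E]
=2\E[F_{E'}^\sym:F_E^\sym]-\E[F_{E'}:F_E^\top].\]
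The last expectation is $E':E^\top$, because $\Gamma((\Gamma G)^\top)=0$ for all
$G$. Moreover $\ab E$ is trace-free, since $S$ and $S^*$ take trace-free values by
Lemma~\ref{lem:W}. This proves~(iii).\qed

\subsection{Proof of Theorems~\ref{th:ext} and~\ref{th:cor}}
Fix $E\in\M_0$ with $|E|=1$. For $1\le T<\infty$, define
\[F^T=(1-\Gamma_T\bc)^{-1}E,\qquad\tau^T=\bc F^T.\]
By~\eqref{eq:local}, these stationary fields are defined for every configuration,
and $[F^T]_2\lesssim_T1$. In particular
\[M:=\|[F^T]_2\|_{L^q(\Omega)}<\infty.\]
The Neumann series converge in $\mathbb L^2$ uniformly in $T$. By
Lemma~\ref{lem:alg}(i), $F^T\to F_E$ and $\tau^T\to\tau:=\bc F_E$ in $\mathbb L^2$
as $T\uparrow\infty$. Mixing enters through the next statement, proved in
Section~\ref{sec:clt}.

\begin{prop}[Fluctuations of averages]\label{prop:fluct}
Assume \Hd{} and \Mix. For $q\gg1$ and compactly supported $g\in L^2(\R^d)$,
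\[\Big\|\int g\,(G-\E[G])\Big\|_{L^q(\Omega)}\lesssim_qm\,\|g\|_{L^2}\]
holds uniformly in $T$ in each of the following cases:
\begin{enumerate}[(i)]
\item $G=\tau^T$ and $m=M$;
\item $G=\one_\Ic$ and $m=1$;
\item $G=(N_T:\tau^T)\fl$ and $m=M+\|[N_T:\tau^T]_2\|_{L^q(\Omega)}$.
\end{enumerate}
\end{prop}

Case~(iii) serves only to identify the additive constant in the pressure in
Theorem~\ref{th:main}. Given the proposition, the proof takes three steps.

\step1{Buckling.}
For $1\le R\le T$, we have
\[F^T=(1-\Gamma_R\bc)^{-1}\big(E+(\Gamma_T-\Gamma_R)\tau^T\big).\]
By~\eqref{eq:kernel} and Proposition~\ref{prop:fluct}(i), the value of
$(\Gamma_T-\Gamma_R)\tau^T$ at any point has $L^q(\Omega)$ norm
$\lesssim_qR^{-d/2}M$. Hence~\eqref{eq:resolvent} yields
\[M\le C_qR^{d/p}\big(1+R^{-d/2}M\big).\]
As $p>2$, we can fix $R=R_q$ with $C_qR^{d/p-d/2}\le\frac12$. Then $M\lesssim_q1$
for all $T\ge R_q$. So $\tau^T-\E[\tau^T]$ satisfies~\eqref{eq:clt} for this $q$,
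uniformly in $T\ge R_q$. By Fatou's lemma, $\tau-\E[\tau]$ has CLT scaling.

\step2{The other stationary fields.}
If $G$ satisfies~\eqref{eq:clt} for some $q\ge2$, then so does $N_TG$, uniformly
in $T$. Indeed, the second bound follows from $\int gN_TG=\int(N_Tg)G$. For the
first, write $N_TG=N_1G+k*G$ with $k$ as in~\eqref{eq:kernel}. The operator $N_1$
is bounded on $L^2$ and has range $1$, and $k*G$ is controlled by the second bound
for $G$. By Fatou's lemma, $N$ preserves CLT scaling. Now
\[\nabla\psi_E=\Gamma\tau,\qquad\ba F_E=t^{-1}(F_E-\tau),\qquad\Pi_E=-t^{-1}N:\tau.\]
Thus $\nabla\psi_E$, $\Pi_E$, $J_E$ and $\nabla\zeta_E$ have CLT scaling. So do
$\one_\Ic-\lambda$ and $\nabla\phi$, by Proposition~\ref{prop:fluct}(ii). So does
$\Sigma_E\fl=(\Pi_E-\bb:E)\fl$, by cases~(ii) and~(iii) with $T\uparrow\infty$.

\step3{Potentials.}
Let $\nabla h$ have CLT scaling, with $\fint_Bh=0$. For $1\le r\le L$,
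\begin{align*}
\fint_{B_L(x)}h-\fint_{B_r(x)}h&=\int_r^L\fint_{B_s}\frac ys\cdot\nabla h(x+y)\,dy\,ds,\\
\fint_{B_L(x)}h-\fint_{B_L}h&=\int_0^1\fint_{B_L(sx)}x\cdot\nabla h\,ds.
\end{align*}
The first line tests $\nabla h(x+\cdot)$ against a field bounded by
$C(r+|y|)^{1-d}\one_{|y|<L}$. Its $L^q(\Omega)$ norm is thus $\lesssim_q\mu_d(L)$,
and $\lesssim_qr^{1-d/2}$ if $d>2$. The second line has norm
$\lesssim_q|x|L^{-d/2}$. Taking $r=1$ and $L=1+|x|$, and using Poincar\'e's
inequality on $B_1(x)$, we get $\|[h]_2(x)\|_{L^q(\Omega)}\lesssim_q\mu_d(|x|)$.
This applies to $h=\psi_E,\zeta_E,\phi$.

If $d>2$, the same bounds show that $\fint_{B_L(x)}h$ converges in $L^q(\Omega)$
as $L\uparrow\infty$, to a limit independent of $x$. Subtracting it makes $h$
stationary and centered. By ergodicity, no other constant does so.\qed

\subsection{Proof of Proposition~\ref{prop:fluct}}\label{sec:clt}
The first of the four steps is the usual passage from the variance to higher
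moments, cf.~\cite{DG20}.

\step1{Higher moments.}
Let $Y$ be bounded and centered, and let $q\ge4$. We claim that
\begin{equation}\label{eq:moment}
\|Y\|_{L^q(\Omega)}\lesssim_qm_Y:=\sup_{\ell\ge0}\,\langle\ell\rangle^{-d}
\|A_\ell\|_{L^q(\Omega)},\qquad A_\ell^2:=\int\big(\osc_{B_{\ell+1}(x)}Y\big)^2dx.
\end{equation}
The oscillation increases with the ball, so $\osc_{B_\ell(x)}Y\lesssim A_\ell$. Hence
\[\osc_{B_\ell(x)}|Y|^{q/2}\lesssim_q(|Y|+A_\ell)^{q/2-1}\,\osc_{B_\ell(x)}Y.\]
By \Mix{} and H\"older's inequality,
$\Var[|Y|^{q/2}]\lesssim_qm_Y^2(\|Y\|_{L^q}+m_Y)^{q-2}$. By \Mix{} again,
$\E[|Y|^{q/2}]^2\le\E[Y^2]\,\E[|Y|^{q-2}]\lesssim m_Y^2\|Y\|_{L^q}^{q-2}$. The two
left sides add up to $\|Y\|_{L^q}^q$, which gives~\eqref{eq:moment}.

Case~(ii) follows, since $\osc_A\int g\one_\Ic\le\int_A|g|$.

\step2{Sensitivity.}
We drop the superscript $T$, take $g$ matrix-valued, and set
$Y=\int g:(\tau-\E[\tau])$. Let primes refer to a configuration that agrees with
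$\Ic$ outside $B_{\ell+1}(x)$. The two configurations have the same cells except
inside $O=B_{\ell+6}(x)$. Hence $\bc'-\bc=\one_O(\bc'-\bc)\one_O$. Subtracting the
equations for $F$ and $F'$ gives
\[F'-F=(1-\Gamma_T\bc')^{-1}\Gamma_T(\bc'-\bc)F,\qquad
(1-\bc\Gamma_T)(\tau'-\tau)=(\bc'-\bc)F'.\]
The first identity implies
\begin{equation}\label{eq:diff}
\|(F'-F,\tau'-\tau)\|_{L^2(\R^d)}\lesssim\|F\|_{L^2(O)}.
\end{equation}
We test the second with $H=(1-\Gamma_T\bc^*)^{-1}g$, which does not depend on the
primed configuration:
\begin{equation}\label{eq:sens}
\Big|\int g:(\tau'-\tau)\Big|=\Big|\int H:(\bc'-\bc)F'\Big|
\lesssim\|H\|_{L^2(O)}\|F\|_{L^2(O)}.
\end{equation}

\step3{Proof of~(i).}
Let $\frac1r=\frac12-\frac1q$, with $q$ so large that $r\le2+\kappa$. Let $X$ be a
random variable with $\|X\|_{L^r(\Omega)}=1$. By~\eqref{eq:sens}, H\"older's
inequality and~\eqref{eq:mink},
\begin{align*}
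\E[X^2A_\ell^2]&\lesssim\int\|XH\|^2_{L^r(\Omega;L^2(B_{\ell+6}(x)))}
\|F\|^2_{L^q(\Omega;L^2(B_{\ell+6}(x)))}\,dx\\
&\lesssim\langle\ell\rangle^{2d}M^2\|XH\|_{2,r}^2.
\end{align*}
Since $XH=(1-\Gamma_T\bc^*)^{-1}(Xg)$, Proposition~\ref{prop:contr} gives
$\|XH\|_{2,r}\lesssim\|Xg\|_{2,r}=\|g\|_{L^2}$. Taking the supremum over $X$, we
find $\|A_\ell\|_{L^q(\Omega)}\lesssim\langle\ell\rangle^dM\|g\|_{L^2}$, and we
conclude by~\eqref{eq:moment}.

\step4{Proof of~(iii).}
Now $g$ is scalar. With $\tilde g=N_T(g\fl)$, the change in $\int gG$ is
\[\int\tilde g:(\tau'-\tau)+\int g\,(\one_\Ic-\one_{\Ic'})\,N_T:\tau'.\]
Steps~2 and~3 apply to the first term, because
$\|X\tilde g\|_{2,r}\lesssim\|g\|_{L^2}$ by Proposition~\ref{prop:contr}.
By~\eqref{eq:diff}, the second term is
$\lesssim\|g\|_{L^2(O)}\|(F,N_T:\tau)\|_{L^2(O)}$. It is estimated as in Step~3,
with $g$ in place of $H$.\qed

\section{Quantitative homogenization}\label{sec:hom}

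With the coefficient $\ba$, the classical two-scale computation
(see~\cite{JKO,GNO}) needs only one additional term, the
commutator~\eqref{eq:comm}.

\begin{prop}[Two-scale estimate]\label{prop:2s}
Assume \Hd. Let $O$ be a bounded Lipschitz domain, and write $\|\cdot\|$ for the
norm of $L^2(O)$. Let $u,\bar u\in H^1(O)^d$ be divergence-free with the same
trace, let $P,\bar P\in L^2(O)$, and suppose that
\begin{equation}\label{eq:Lambda}
\Big|\int_O\big(\ba_O\nabla u-\ab\nabla\bar u-(P-\bar P)\Id\big):\nabla v\Big|
\le\Lambda\|\nabla v\|\qquad\text{for all }v\in H^1_0(O)^d.
\end{equation}
Let $\Phi=\varphi_EE$ be a Lipschitz $\M_0$-valued field that vanishes within
distance $4$ of $\R^d\setminus O$. Set
\[w=u-\bar u-\varphi_E\psi_E,\qquad Q=P-\bar P-\varphi_E\Pi_E.\]
Then $\|\nabla w\|+\|\nabla u-\varphi_EF_E\|+\|Q-\fint_OQ\|\lesssim_O\mathcal R$, where
\[\mathcal R=\Lambda+\|\nabla\bar u-\Phi\|
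+\Big\|\,|(\psi,\zeta,F)|\sup_{B_4(\cdot)}|\nabla\Phi|\,\Big\|.\]
The constant is invariant under dilations of $O$, and arbitrary constants may be
added to $\psi$ and (preserving skew-symmetry) to $\zeta$.
\end{prop}

\begin{proof}
Let $\rho=\nabla\bar u-\Phi+\psi_E\otimes\nabla\varphi_E$, so that
$\|\rho\|\lesssim\mathcal R$. Then $w\in H^1_0(O)^d$ and
\[\nabla w=\nabla u-\varphi_EF_E-\rho,\qquad\Div w=-\operatorname{tr}\rho.\]
As $\Phi$ vanishes on the cells not contained in $O$, Lemma~\ref{lem:alg} gives
\[\ba_O(\varphi_EF_E)=\ba(\varphi_EF_E)
=\ab\Phi+\varphi_E\Pi_E\Id+\varphi_E\Div\zeta_E+[\ba,\varphi_E]F_E.\]
Consequently,
\begin{gather*}
\ba_O\nabla w-Q\Id=\big(\ba_O\nabla u-\ab\nabla\bar u-(P-\bar P)\Id\big)
-\Div(\varphi_E\zeta_E)+h,\\
h:=\ab(\nabla\bar u-\Phi)+\zeta_E\nabla\varphi_E-[\ba,\varphi_E]F_E-\ba_O\rho.
\end{gather*}
The field $\Div(\varphi_E\zeta_E)$ is divergence-free by skew-symmetry, and
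$\|h\|\lesssim\mathcal R$ by~\eqref{eq:comm}. Thus
\[\Big|\int_O(\ba_O\nabla w-Q\Id):\nabla v\Big|\lesssim\mathcal R\|\nabla v\|
\qquad\text{for all }v\in H^1_0(O)^d.\]
We may subtract its mean from $Q$. Choosing $\Div v=Q$ by Bogovskii's theorem
gives $\|Q\|\lesssim_O\|\nabla w\|+\mathcal R$. Choosing $v=w$ and
using~\eqref{eq:coerc} gives $\|\nabla w\|^2\lesssim\mathcal R(\|\nabla w\|+\|Q\|)$.
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $q\ge2$ and $\|f\|_{W^{1,\infty}(U)}=1$, and set $\mu=\mu_d(\frac1\e)\ge1$ and
$\beta=\|\nabla\bar u\|_{L^\infty(\partial U)}$. By Lemma~\ref{lem:alg}(iii),
\eqref{eq:hom} is a Stokes system with constant coercive coefficient $\ab$. Its
Schauder estimate
$\|\bar u\|_{C^{2,1/2}}+\|\bar P\|_{C^{1,1/2}}\lesssim\|f\|_{C^{0,1/2}}$ on
$\overline U$ is classical~\cite{ADN,GM}. In particular $\beta\lesssim1$.

We dilate to $O=\e^{-1}U$. Set $u=\e^{-1}u_\e(\e\cdot)$ and $P=P_\e(\e\cdot)$, and
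keep the names $\bar u,\bar P,f$ for $\e^{-1}\bar u(\e\cdot)$, $\bar P(\e\cdot)$,
$\e f(\e\cdot)$. Then
\[|\nabla\bar u|+|\bar P|\lesssim1,\qquad|\nabla^2\bar u|+|f|\lesssim\e,\qquad
|\nabla f|\lesssim\e^2.\]
Extend $P$ into $\Ic_O$ by Lemma~\ref{lem:reform}. In these variables the
errors have to be bounded in $L^q(\Omega;L^2)$ by a multiple of
\[\mathcal R_\e:=\big(\e\mu+\beta(\e\mu)^{1/2}\big)|O|^{1/2}.\]

\step1{The forcing.}
By~\eqref{eq:reform} and $\lambda-\one_{\Ic_O}=-\Div\phi+\one_{\Ic\setminus\Ic_O}$,
the integral in~\eqref{eq:Lambda} equals
\[\int_O\phi\cdot\nabla(f\cdot v)+\int_{O\cap(\Ic\setminus\Ic_O)}f\cdot v
-\int_{O\setminus\Ic_O}f\cdot W_O\nabla v.\]
For the first term we use $\|v\|\lesssim\e^{-1}\|\nabla v\|$. The second lives
within distance $4$ of $\partial O$, where the $L^2$ norm of $v$ is
$\lesssim\|\nabla v\|$ by Hardy's inequality. For the third we use
$\|W_O\nabla v\|\lesssim\|\nabla v\|$. So~\eqref{eq:Lambda} holds with
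$\Lambda\lesssim\e\|1+|\phi|\|$.

\step2{The boundary layer.}
Take $\Phi=\eta\nabla\bar u$, with
$\eta=\min\{1,\mu^{-1}(\dist(\cdot,\R^d\setminus O)-4)_+\}$. Let $A$ be the set of
points of $O$ within distance $\mu+8$ of $\partial O$. Then
$|A+B|\lesssim\e\mu|O|$, and $|\nabla\bar u|\lesssim\beta+\e\mu$ on $A$. Hence, in $O$,
\[|\nabla\bar u-\Phi|\lesssim\e\mu+\beta\one_A,\qquad
\sup_{B_4(\cdot)}|\nabla\Phi|\lesssim\mu^{-1}(\e\mu+\beta\one_A).\]
Let $Z=1+|(F,\Pi)|+\mu^{-1}|(\psi,\zeta,\phi)|$. Theorem~\ref{th:ext} gives
$\|[Z]_2\|_{L^q(\Omega)}\lesssim_q1$ on $O+B$. By Step~1 and~\eqref{eq:mink},
\[\mathcal R\lesssim\mathcal R':=\|(\e\mu+\beta\one_A)Z\|,\qquad
\|\mathcal R'\|_{L^q(\Omega)}\lesssim_q\mathcal R_\e.\]
Proposition~\ref{prop:2s} and Poincar\'e's inequality bound $\e\|w\|$,
$\|\nabla w\|$ and $\|Q-\fint_OQ\|$ by $C\mathcal R'$. Removing the cut-off changes
$w$ by $z=(\partial_E\bar u-\varphi_E)\psi_E$, and
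$\e\|z\|+\|\nabla z\|\lesssim\mathcal R'$. This proves the velocity estimate.

\step3{The pressure.}
Let $h=\bar P+\bb:\D(\bar u)$. The pressure error is
$Q'=P-h-\Sigma_E\fl\partial_E\bar u$. Recall that $\Phi$ vanishes on
$\Ic\setminus\Ic_O$. By Lemma~\ref{lem:alg}(ii), on $O\setminus\Ic_O$,
\[Q-Q'=(\partial_E\bar u-\varphi_E)(\Sigma_E\fl+\bb:E),\]
and this has norm $\lesssim\mathcal R'$. So $Q'$ minus its mean over
$O\setminus\Ic_O$ obeys the required bound. It remains to bound that mean. By the
normalizations, $\int_{O\setminus\Ic_O}P=\int_Oh=0$, whence
\[\int_{O\setminus\Ic_O}Q'=\int_O(\one_\Ic-\lambda)h
-\int_{O\cap(\Ic\setminus\Ic_O)}h-\int_O\Sigma_E\fl\partial_E\bar u.\]
By CLT scaling, this has $L^q(\Omega)$ norm
$\lesssim_q|O|^{1/2}+\e|O|\lesssim\e|O|$. Since $|O\setminus\Ic_O|\gtrsim|O|$, the
mean has norm $\lesssim_q\e$. This completes the proof.
\end{proof}

\section{Large-scale regularity}\label{sec:reg}

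This last section derives Theorem~\ref{th:reg} from Proposition~\ref{prop:2s},
following the scheme of~\cite{GNO,DO,DG22}. For a ball $D=B_{r_D}(x_D)$, let
$kD=B_{kr_D}(x_D)$. We use the following case of~\cite[Theorem~3.2]{Sh}, applied
to $f^q$ on larger and larger cubes.

\begin{lem}[Shen]\label{lem:shen}
Let $1\le q<p<\infty$, and let $f\in L^q(\R^d)$ and $b\in L^p(\R^d)$ be
nonnegative. Suppose that on every ball $D$ we have $f\le f_0+f_1$, with
$f_0,f_1\ge0$ and
\[\fint_Df_0^q\le C_0\fint_{4D}b^q,\qquad\sup_Df_1^q\le C_0\fint_{4D}(f^q+b^q).\]
Then $\|f\|_{L^p}\lesssim_{p,q,C_0}\|b\|_{L^p}$.
\end{lem}

\subsection{The minimal radius}
Fix $C_1\gg1$, and a small $\gamma>0$ to be chosen in terms of $\alpha$. Let
$r_\circ(x)$ be the infimum of the $r\ge1$ such that, for all $R\ge r$,
\begin{equation}\label{eq:good}
\fint_{B_R(x)}|F|^2\le C_1,\qquad
1+\inf_c\fint_{B_R(x)}|(\psi,\zeta)-c|^2\le\gamma^2R^2.
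\end{equation}
It is finite by the ergodic theorem and by the sublinearity of fields with
centered stationary gradient~\cite[Chapter~7]{JKO}. The field
$r_*(x)=\inf_y(r_\circ(y)+\frac18|x-y|)$ is $\frac18$-Lipschitz, and
$1\le r_*\le r_\circ$. If $R\ge r_*(x)$, then $B_R(x)\subset B_{10R}(y)$ for some
$y$ with $r_\circ(y)<10R$. So~\eqref{eq:good} holds for $R\ge r_*(x)$, up to a
factor depending on $d$.

Assume \Mix, and let $\eta$ be a cut-off for $B_R$ in $B_{2R}$. For fixed $E$,
\eqref{eq:coerc} gives
\[\int\eta^2|F_E|^2=\int\eta^2(E+\nabla\psi_E):(\ab E+J_E)+\int\eta F_E:[\ba,\eta]F_E.\]
Integrate by parts, using $\Div J_E=0$ in the terms with $\nabla\psi_E$ and
$J_E=\Div\zeta_E$ in the term $E:J_E$. With~\eqref{eq:comm}, this yields
\[\fint_{B_R}|F|^2\le C+\frac CR\fint_{B_{2R+4}}\big(1+|(F,J,\psi,\zeta)|^2\big).\]
By Theorem~\ref{th:ext} and Markov's inequality, \eqref{eq:good} therefore fails
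with probability $\lesssim_{q,\gamma}R^{-q}$ for every $q$, even with right sides
divided by $2^{d+2}$. A union bound over dyadic $R$ shows that all moments of
$r_*(0)$ are finite.

\subsection{Proof of Theorem~\ref{th:reg}(i)}
The argument is deterministic and applies around any center. Write
$\|h\|_r=(\fint_{B_r}|h|^2)^{1/2}$ and $e(r)=\Exc(r)^{1/2}$.

\step1{Improvement of flatness.}
Let $u$ be free in $B_R$ with $\|\nabla u\|_R=1$. Let $\vartheta,s\le\frac18$, let
$\gamma\ll s$, and assume $\vartheta R\ge r_*(0)$. Then $R\gtrsim\gamma^{-1}$, so
$sR\ge4$. By Fubini's theorem there is $R'\in(\frac R2,\frac{3R}4)$ such that
$O=B_{R'}$ satisfies
\[\int_{\partial O}|\nabla u|^2+\int_{\partial O+B_4}|\nabla u|^2\lesssim R^{d-1}.\]
Let $(\bar u,\bar P)$ solve the unforced homogenized system in $O$, with
$\bar u=u$ on $\partial O$. For divergence-free $v\in H^1_0(O)^d$, the field
$v-W\nabla v$ is an admissible test function in $B_R$. Therefore
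\[\int_O\ba_O\nabla u:\nabla v=\int\nabla u:(S-S_O)\nabla v,\]
and the right side involves only cells that meet $\partial O$. De Rham's theorem
then provides $P$ such that~\eqref{eq:Lambda} holds with $\Lambda\lesssim R^{(d-1)/2}$.

On the unit ball, the homogenized Dirichlet problem maps boundary data of zero
flux boundedly from $H^{1/2}$ to $H^1$ and from $H^{3/2}$ to
$H^2$~\cite{ADN,GM}. By interpolation it maps $H^1$ to
$H^{3/2}\subset W^{1,2d/(d-1)}$. Hence $\fint_O|\nabla\bar u|^{2d/(d-1)}\lesssim1$.
By interior regularity, $|\nabla\bar u|+sR|\nabla^2\bar u|\lesssim s^{-d/2}$ at
distance at least $sR$ from $\partial O$, and $|\nabla^2\bar u|\lesssim R^{-1}$ in
$B_{R/4}$.

Take $\Phi=\eta\nabla\bar u$, where $\eta$ rises from $0$ to $1$ between the
distances $sR$ and $2sR$ from $\partial O$. Proposition~\ref{prop:2s},
\eqref{eq:good} and H\"older's inequality give
\[\|\nabla u-\varphi_EF_E\|_{R'}\lesssim\gamma^{1/2}+s^{1/(2d)}+s^{-1-d/2}\gamma.\]
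In $B_{\vartheta R}$ we have $|\Phi-\nabla\bar u(0)|\lesssim\vartheta$, so
\[e(\vartheta R)\lesssim\vartheta+\vartheta^{-d/2}
\big(\gamma^{1/2}+s^{1/(2d)}+s^{-1-d/2}\gamma\big).\]
We choose $\vartheta$, then $s$, then $\gamma$, so that
$e(\vartheta R)\le\frac12\vartheta^\alpha\|\nabla u\|_R$. Applying this to the
free solutions $u-\psi_E-Ex$ gives $e(\vartheta R)\le\frac12\vartheta^\alpha e(R)$.

\step2{Iteration.}
Now let $u$ have forcing $g$. A constant symmetric $G$ satisfies
$\int_{\R^d\setminus\Ic}G:\nabla v=0$ for admissible test functions. For
$r_*(0)\le r\le R$, the solution $u_0\in H^1_0(B_r)^d$ with forcing $g$ therefore
has $\|\nabla u_0\|_r\le(r/R)^\alpha\omega$. Step~1 applied to $u-u_0$ gives
\[e(\vartheta r)\le\tfrac12\vartheta^\alpha e(r)+C(r/R)^\alpha\omega
\qquad\text{if }\vartheta r\ge r_*(0).\]
Iterating proves the excess bound. Next, \eqref{eq:good} and Poincar\'e's
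inequality for $\psi_E+Ex$ give $\|F_E\|_r\simeq|E|$ for $r\ge r_*(0)$, as
$\gamma$ is small. So the optimal matrices $E_r$ in $\Exc(r)$ satisfy
$|E_R|\lesssim\|\nabla u\|_R$, and $|E_r-E_{r'}|\lesssim e(r')$ for
$r\le r'\le2r$. Summing over dyadic radii gives
$\|\nabla u\|_r\lesssim e(r)+|E_r|\lesssim\|\nabla u\|_R+\omega$.\qed

\subsection{Proof of Theorem~\ref{th:reg}(ii)--(iii)}
Let $\Hc$ be the orthogonal projection of $L^2(\R^d)^{d\times d}$ onto gradients
of admissible fields. Since $\nabla u_g=-\Hc(g\fl)$, it suffices to bound $\Hc$.
Write $B_*(x)=B_{r_*(x)}(x)$.

\step1{A mean value inequality.}
As $r_*$ is $\frac18$-Lipschitz, Fubini's theorem gives, for all $h$ and $r>0$,
\begin{equation}\label{eq:fubini}
\int\Big(\fint_{B_*(x)}|h|\Big)dx\simeq\int|h|,\qquad
\fint_{B_{r+r_*(x)}(x)}|h|^2\lesssim\fint_{B_{14r}(x)}[h]_*^2.
\end{equation}
To see the second bound, let $y\in B_{r+r_*(x)}(x)$. If $8r\ge r_*(x)$, use the
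centers $z\in B_{r_*(y)/2}(y)$. Otherwise use the centers $z\in B_r(z_0)$, where
$z_0\in[x,y]$ is at distance $\min\{4r,|x-y|\}$ from $x$. In both cases
$z\in B_{14r}(x)$ and $y\in B_*(z)$.

Suppose that $h$ is the gradient of a free solution in $2D$, or that
$r_D\le r_*(x_D)$. We claim that
\begin{equation}\label{eq:mv}
\sup_D\,[h]_*\lesssim\fint_{2D}[h]_*.
\end{equation}
If $B_{14r}(x)\subset2D$, then $[h]_*(x)^2\lesssim\fint_{B_{r+r_*(x)}(x)}|h|^2$.
This is trivial for $r\le r_*(x)$, which covers the second case, and follows
from~(i) otherwise. By~\eqref{eq:fubini}, $[h]_*(x)^2\lesssim\fint_{B_r(x)}[h]_*^2$
whenever $B_r(x)\subset2D$. Let $\rho=\dist(\cdot,\partial(2D))$ and
$m=\sup_{2D}\rho^d[h]_*<\infty$. Choosing $r=\rho(x)/2$ gives
$m^2\lesssim m\int_{2D}[h]_*$, which proves~\eqref{eq:mv}.

\step2{Raising the exponent.}
Suppose that $\|[\Hc g]_*\|_{L^q(\R^d)}\lesssim\|[g]_*\|_{L^q(\R^d)}$ holds almost
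surely for all $g$, for some $q>1$. We claim that, for $p>q$,
\begin{equation}\label{eq:star}
\|[\Hc g]_*\|_{L^p(\R^d;L^q(\Omega))}\lesssim_{p,q}\|[g]_*\|_{L^p(\R^d;L^q(\Omega))}
\end{equation}
whenever $[g]_*\in L^q(\R^d\times\Omega)$. Given $D$, let $g_0=g\one_{2D}$ if
$r_D>r_*(x_D)$, and $g_0=0$ otherwise. Then $[g_0]_*\le\one_{4D}[g]_*$. Let
$f,f_0,f_1,b$ be the $L^q(\Omega)$ norms of $[\Hc g]_*$, $[\Hc g_0]_*$,
$[\Hc(g-g_0)]_*$, $[g]_*$. The hypothesis gives $\int f_0^q\lesssim\int_{4D}b^q$.
By~\eqref{eq:mv} and Minkowski's inequality,
$\sup_Df_1\lesssim\fint_{2D}(f+f_0)$. So Lemma~\ref{lem:shen}
yields~\eqref{eq:star}.

\step3{Quenched estimate.}
Step~2 also applies to a single configuration. Its hypothesis holds for $q=2$
by~\eqref{eq:fubini}, so we get the bound in~(ii) for $\Hc$ and $p\ge2$. For $p<2$,
let $h=\Hc g$, let $A\subset\{[h]_*>0\}$ be bounded, and set
\[k=h\int_A[h]_*(x)^{p-2}\,\frac{\one_{B_*(x)}}{|B_*(x)|}\,dx.\]
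By Minkowski's inequality, $[k]_*$ is bounded by a multiple of the
Hardy--Littlewood maximal function of $\one_A[h]_*^{p-1}$.
Using~\eqref{eq:fubini} and the bound for the exponent $p'>2$, we find
\[\int_A[h]_*^p=\int h:k=\int g:\Hc k\lesssim\int[g]_*[\Hc k]_*
\lesssim_p\|[g]_*\|_{L^p}\Big(\int_A[h]_*^p\Big)^{1/p'}.\]
This proves~(ii).

\step4{Annealed estimates.}
We now have~\eqref{eq:star} for all $1<q<p<\infty$. Moreover,
\[[h]_2\le r_*^{d/2}[h]_*,\qquad
[g]_*(x)\lesssim\int\one_{|x-y|\le2r_*(x)}\,[g]_2(y)\,dy.\]
Under \Mix, the moments of $r_*$ and the inequalities of H\"older and Young
turn~\eqref{eq:star} into $\|\Hc g\|_{p,q}\lesssim_{p,q,\eta}\|g\|_{p,q+\eta}$ for
$q<p$ and $\eta>0$. The case $q\ge p$ follows by duality, since $\Hc$ is
self-adjoint and $(q+\eta)'<q'\le p'$.

Finally, $(1-S)\Gamma$ maps into the range of $\Hc$. So $h=\Hc g$ satisfies
$\Gamma\ba h=\Gamma(1-S^*)g$, that is, $h=\Gamma\bc h+t\Gamma(1-S^*)g$. For
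$|p-2|,|q-2|\le\kappa$, Proposition~\ref{prop:contr} gives
$\|h\|_{p,q}\lesssim\|g\|_{p,q}$ without any mixing assumption.\qed

\end{document}
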